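# Cosmological Moduli Problem and Charge-Locked Inflation

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermal inflation dilutes string moduli only while a heat bath can hold the flaton, and it regenerates moduli when it ends. For this reason a single stage has covered the whole modulus mass range only when the primordial inflaton decays at a special, very late time. We remove this condition. In our model the flaton is locked by a light trigger field, and the trigger is held by a rotating condensate whose charge is diluted exactly as the moduli are. For $m_\phi=20$ MeV–10 TeV one stage gives $\rho_\phi/s\simeq 3T_Rm_\phi/M_G$, where $T_R$ is the final reheating temperature, however late or early the inflaton decays. This is four to eight orders of magnitude below the minimum of Asaka and Kawasaki for ordinary reheating, and is also below their best case. It lies within a factor of three of a lower bound that we derive for a single stage. The model extends down to $m_\phi=10$ eV. For $m_\phi=1$ keV–10 MeV it permits $T_R=150$ GeV, above sphaleron freeze-out.

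## I. Introduction

String compactifications contain scalar fields, called moduli, whose couplings are suppressed by the reduced Planck mass $M_G=2.4\times10^{18}$ GeV. Supersymmetry (SUSY) breaking typically gives them a mass $m_\phi$ near the gravitino mass $m_{3/2}$. This ranges from about 10 eV in gauge mediation to 10 TeV in gravity mediation. After primordial inflation the moduli oscillate with an amplitude of order $M_G$. They live long enough to spoil nucleosynthesis, to produce too many photons, or to overclose the universe [1].

The standard remedy is thermal inflation [2]. A heat bath holds a flat direction, the flaton, at the top of its potential, and a short inflation dilutes the moduli. The vacuum energy also displaces the modulus, so new oscillations appear when the inflation ends.

Asaka and Kawasaki [3] minimized the resulting abundance over the whole mass range. When the inflaton decays before the modulus oscillates (their case I), the range from a few MeV to a few GeV is excluded. All masses survive only when the inflaton decay rate is close to the Hubble rate of thermal inflation (their case III). A final reheating temperature above 100 GeV, which would let sphalerons take part in baryogenesis, was possible only for $m_\phi\gtrsim5$ GeV.

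Later work has kept these limitations for a single stage. Choi, Park and Shin [4] regarded the late inflaton decay as atypical and turned to two stages, an option already proposed in Ref. [2] and recently studied in detail in Ref. [5]. Hayakawa, Kawasaki and Yamada [6] found that Affleck–Dine baryogenesis cannot survive thermal inflation in gauge mediation. This closed the baryogenesis window that Ref. [3] had proposed for light moduli.

In this paper we change what holds the flaton. A heat bath cools faster than the moduli are diluted, and it fails at a temperature set by the flaton mass. We use a conserved charge instead, and arrange that it fails only at a density set by $m_{3/2}$. The main result is

$$
\frac{\rho_\phi}{s}\simeq 3\,T_R\,\frac{m_\phi}{M_G},\qquad
\Omega_\phi h^2\simeq3.5\times10^{-12}\left(\frac{m_\phi}{1\,{\rm GeV}}\right)\left(\frac{T_R}{10\,{\rm MeV}}\right), \tag{1}
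$$

independently of the primordial reheating temperature.

Holding a field with a scalar condensate is the idea of locked inflation, due to Dvali and Kachru [7], who also discussed the moduli problem. Their version has scalar masses near the Hubble rate, and it is strongly constrained by parametric resonance and by density perturbations [8]. That an orbit which misses the origin avoids the resonance was noted in Ref. [9]. What we add is the trigger, which separates the exit scale from the flaton mass, and a bound on tunneling at finite charge density. We then obtain the modulus abundance and show that it is nearly optimal.

Sec. II collects the observational limits and derives the lower bound. The model is presented in Sec. III, and its modulus abundance is computed in Sec. IV. Sec. V discusses baryogenesis, density perturbations and the assumptions on which the result rests. Two calculations are placed in the appendices.

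## II. Moduli Constraints and the Limit of Thermal Inflation

We consider one modulus with $m_\phi\simeq m_{3/2}$ and initial amplitude $\phi_0=M_G$. As in Ref. [3], its lifetime for decay into photons is

$$
\tau_\phi=7.6\times10^{17}\,{\rm s}\,\left(\frac{100\,{\rm MeV}}{m_\phi}\right)^3, \tag{2}
$$

and it is nine times shorter above about 1 GeV, where decay into gluons opens. We define $\Omega_\phi h^2=(\rho_\phi/s)/(3.6\times10^{-9}\,{\rm GeV})$, evaluated before the decay, and $f_\phi=\Omega_\phi h^2/0.12$.

We adopt the following rounded limits.

1. The dark matter density requires $f_\phi\le1$.
2. Searches for x-ray and $\gamma$-ray lines [10] require $\tau_\phi/f_\phi\gtrsim10^{29}$ s for moduli that survive until today. The actual limit varies with energy, and it is weaker than this above about 10 MeV.
3. The CMB anisotropies require $\tau_\phi/f_\phi\gtrsim10^{25}$ s, and do not constrain $f_\phi\lesssim10^{-10}$ [11]. For the most efficient decay channels and $\tau_\phi\sim10^{14}$ s, the reach extends to about $10^{-11}$ [12].
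4. Nucleosynthesis is safe if $\rho_\phi/s\lesssim10^{-15}$ GeV [13].

Consider a late inflation with vacuum energy $V_0$ and Hubble rate $H=V_0^{1/2}/(\sqrt3M_G)\ll m_\phi$. Let $\rho_e$ be the energy density left in the primordial modulus oscillation when it ends. A coupling $V_0\phi/M_G$ displaces the modulus by $V_0/(m_\phi^2M_G)$, and this displacement is released at the exit. The flaton then dominates as matter until it decays at temperature $T_R$. The standard result [2,3] is

$$
\frac{\rho_\phi}{s}=\frac34T_R\,x,\qquad
x=\frac{\rho_e}{V_0}+\frac{V_0}{2m_\phi^2M_G^2}. \tag{3}
$$

Here $x$ is the ratio of modulus to flaton energy. It is smallest at $V_0=\sqrt{2\rho_e}\,m_\phi M_G$, where

$$
x_{\min}=\frac{\sqrt{2\rho_e}}{m_\phi M_G}. \tag{4}
$$

The problem is therefore to make $\rho_e$ small.

There is a limit to this. Let $\rho_m$ be all the energy density other than that of the vacuum and the modulus. When the modulus starts to oscillate at $H=m_\phi$, we have $\rho_\phi=m_\phi^2M_G^2/2$ and $\rho_m\le3m_\phi^2M_G^2$. If the pressure of this medium is not negative, then $d(\rho_mR^3)=-p\,dR^3\le0$, where $R$ is the scale factor. Since $\rho_\phi R^3$ is constant, at the exit

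$$
\rho_e\ge\frac16\,\rho_m . \tag{5}
$$

This holds for every decay law of the inflaton.

Next, suppose that a field $Q$ with negative mass squared $-m_Q^2$ is held by a complex scalar $\Phi$ of mass $m_\Phi$, through the coupling $g^2|\Phi|^2|Q|^2$. This needs $g^2\langle|\Phi|^2\rangle\ge m_Q^2$. A quantum of frequency $\omega\ge m_\Phi$ contributes $1/(2\omega)$ to $\langle|\Phi|^2\rangle$ and $\omega$ to the energy, per unit volume. Hence $\rho_m\ge2m_\Phi^2m_Q^2/g^2$, with equality for a condensate at rest. Equations (3)–(5) then give

$$
\frac{\rho_\phi}{s}\ \ge\ \frac{0.61}{g}\,T_R\,\frac{m_\Phi m_Q}{m_\phi M_G}. \tag{6}
$$

Unless they are tuned or sequestered, scalar masses in supergravity are at least of order $m_{3/2}$. The best one can then expect from a single stage is $\rho_\phi/s\sim T_Rm_\phi/M_G$.

Ordinary thermal inflation is far from this limit. If it ends at temperature $T_c$, then $\rho_m\ge(\pi^2/30)g_*T_c^4$, and $T_c$ is comparable to the flaton mass. Moreover, Eq. (5) is not saturated. In case I of Ref. [3], with $g_*=200$,

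$$
\rho_e=7.8\times10^{9}\,{\rm GeV}\left(\frac{m_\phi}{1\,{\rm GeV}}\right)^{1/2}T_c^3. \tag{7}
$$

The case III formula of Ref. [3] does saturate Eq. (5), but only because it neglects the depletion of the inflaton. Appendix A shows that its $\rho_e$ is too small by a factor of about 30.

The same argument bounds two stages. In the second stage, the fraction $x$ left by the first replaces the factor $1/6$ in Eq. (5). For two stages that end at $T_c\ge100$ GeV, with $g_*\ge100$, we find

$$
\Omega_\phi h^2\ \ge\ 8\times10^{-15}\left(\frac{1\,{\rm GeV}}{m_\phi}\right)^{3/2}\left(\frac{T_R}{10\,{\rm MeV}}\right). \tag{8}
$$

## III. Charge-Locked Inflation Model

Besides the flaton $X$ we introduce four gauge singlets $Z$, $Q$, $\Phi$ and $P$. The superpotential is renormalizable:

$$
W=W_0(X)+g_\xi X\xi\bar\xi+Z(\mu X-hQ^2)+g\,\Phi QP,\qquad
W_0=\frac{m_X}{2}X^2+\frac{\lambda}{3}X^3. \tag{9}
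$$

The fields $\xi,\bar\xi$ carry standard model charges, and all parameters are positive. The soft terms are

$$
V_{\rm soft}=-m_0^2|X|^2-m_Q^2|Q|^2+m_\Phi^2|\Phi|^2+m_P^2|P|^2. \tag{10}
$$

The masses $m_Q$, $m_\Phi$ and $m_P$ come from gravity mediation and are of order $m_{3/2}$. The flaton mass $m_0$ can be much larger, because loops of $\xi$ transmit the soft masses of the visible sector. Equation (9) is not the most general superpotential, but the omitted terms are not generated by supersymmetric loops.

### A. Flaton and trigger

Set $\Phi=P=0$ and minimize the potential over $Z$. The result is

$$
V=V_0+|\mu X-hQ^2|^2+\eta\,|W_0'|^2-m_0^2|X|^2-m_Q^2|Q|^2,\qquad
\eta=\frac{4h^2|Q|^2}{\mu^2+4h^2|Q|^2}. \tag{11}
$$

At $Q=0$ the flaton has mass squared $\mu^2-m_0^2$. We take $\mu=2m_0$, so the flaton is stable there even at zero temperature. Eliminating $X$ near the origin gives

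$$
V=V_0-m_Q^2|Q|^2-\frac{h^2m_0^2}{\mu^2-m_0^2}|Q|^4+O(|Q|^6). \tag{12}
$$

The only unstable direction is the trigger $Q$, and its curvature is $m_Q^2$ rather than $m_0^2$.

Once $Q$ moves, the fields can descend along the valley $hQ^2=\mu X$ with $X=-y<0$. On this valley $\eta=4hy/(\mu+4hy)$, which satisfies $d(y^2\eta)/dy\le2y$. For $m_X<m_0$ the potential therefore decreases throughout $\lambda y\le m_X$, and there is no barrier.

Let $M$ be the final value of $|X|$. We require $hM\ge5m_0$, so that $\eta\simeq1$ near the vacuum, with corrections of about ten percent. There the potential reduces to

$$
V=V_0-m_0^2|X|^2+|m_XX+\lambda X^2|^2 .
$$

It has a unique minimum. With $\chi$ and $a$ the radial and angular modes,

$$
\begin{aligned}
\lambda M&=\tfrac14\Big(3m_X+\sqrt{m_X^2+8m_0^2}\Big),&
V_0&=\big[m_0^2-(\lambda M-m_X)^2\big]M^2,\\
m_\chi^2&=\lambda M\sqrt{m_X^2+8m_0^2},&
m_a^2&=\lambda M\,m_X .
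\end{aligned} \tag{13}
$$

We choose $m_X=0.9m_0$. Then $V_0=0.73\,m_0^2M^2$, $m_\chi=2.05m_0$ and $m_a=1.13m_0$. The decay $\chi\to2a$ is closed, as in the modified model of Ref. [3]. We avoid the linear term used there, because it would shift $Z$ and give $Q$ a large supersymmetric mass.

The two modes decay through $\xi$ loops with widths $Cm_{\chi,a}^3/M^2$. Here $C\simeq10^{-5}$ for gluons and $C\simeq2\times10^{-8}$ for photons [3]. Their decay temperatures differ by a factor of 2.4, which we ignore. Using the smaller width,

$$
\frac{Cm_0^5}{V_0}\simeq\left(\frac{\pi^2g_*}{90}\right)^{1/2}\frac{T_R^2}{M_G}. \tag{14}
$$

We must check that $m_0$ does not leak into $m_Q$. To leading order in $m_0/\mu$ and $m_X/\mu$, the heavy mode has mass squared $\mu^2+4h^2|Q|^2$, and $X$ makes up a fraction $1-\eta$ of it. Its fluctuations give

$$
\langle|X|^2\rangle=\frac{\mu^2}{16\pi^2}\ln(\mu^2+4h^2|Q|^2)+{\rm const}.
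$$

The term $-m_0^2\langle|X|^2\rangle$ then adds a finite amount $h^2m_0^2/4\pi^2$ to $m_Q^2$. With $hM=5m_0$, no tuning is needed as long as

$$
m_Q\gtrsim m_0^2/M. \tag{15}
$$

Since $M\gg m_0$, the trigger can be far lighter than the flaton.

In the vacuum, all the new fields other than the flaton multiplet are heavy. A term $Q^3$ with a coefficient much smaller than $m_0/M$ removes the degeneracy $Q\to-Q$ and its domain walls. A tiny coupling $PLH_u$, with $L$ a lepton doublet, lets the heavy $\Phi$ and $P$ particles decay. We include both terms, with coefficients too small to affect what follows.

### B. Rotating condensate

At $Q=P=0$ the field $\Phi$ is a flat direction. It carries a U(1) charge, opposite to that of $P$. We assume that this symmetry is broken only by Planck-suppressed terms in the Kähler potential.

A negative Hubble-induced mass displaces $\Phi$ to $|\Phi_0|\sim M_G$, just as for the modulus. The fields $Q$ and $P$ then have masses $g|\Phi|$ and sit at zero. By Eq. (11), the origin is the only minimum for $X$, so the flaton needs no special initial condition.

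At $H\simeq m_\Phi$ the symmetry-breaking terms set $\Phi$ into rotation by the Affleck–Dine mechanism [14]. We assume that the orbit is close to circular. Its charge density is then

$$
n_\Phi=2m_\Phi|\Phi|^2\propto R^{-3}. \tag{16}
$$

The modulus number density $n_\phi$ also scales as $R^{-3}$, so

$$
r\equiv\frac{m_\phi n_\phi}{m_\Phi n_\Phi} \tag{17}
$$

is constant, with $m_\Phi$ taken at low energy. Both fields start to move at about the same time, and so $r\sim\phi_0^2/(2|\Phi_0|^2)$. We take $r=1$ for a Planckian amplitude.

**Entropy released by the inflaton does not change $r$.** This is why the primordial reheating temperature drops out of the result.

The condensate does not decay or evaporate, because the particles that couple to it are heavy. On a circular orbit their masses do not oscillate, so there is no parametric resonance. It remains to check that the condensate does not break up into Q-balls [15]. The one-loop running of its mass gives

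$$
K\equiv\frac{d\ln m_\Phi^2}{d\ln|\Phi|^2}=\frac{g^2}{16\pi^2}\,\frac{m_\Phi^2+m_P^2-m_Q^2}{m_\Phi^2}. \tag{18}
$$

For $K>0$ the potential is steeper than quadratic. The condensate is then a stable fluid with sound speed $c_s^2\simeq K/2$.

We take $g=0.6$, $m_Q=m_\Phi$ and $m_P=3m_\Phi$ at low energy. The coupling obeys $16\pi^2\,dg^2/d\ln|\Phi|=6g^4$ and stays perturbative up to $M_G$. Over this whole range $K\simeq0.02$, so $c_s\simeq0.1$.

### C. End of the inflation

The vacuum energy $V_0$ eventually dominates, and the universe inflates. The trigger has mass squared

$$
m_{\rm eff}^2=g^2|\Phi|^2-m_Q^2. \tag{19}
$$

A trilinear soft term $Ag\Phi QP$ would lower this by at most $|A|^2$ when $m_P>m_\Phi$, and we absorb it into $m_Q^2$.

The inflation certainly ends by the time $|\Phi|=m_Q/g$. It could end sooner, if a bubble expels the condensate and lets $Q$ roll. In Appendix B we prove that the Euclidean action of any such bubble satisfies

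$$
S\ \ge\ \frac{32\pi^2}{3}\left(\frac{|\Phi|^2}{m_Q^2}-\frac1{g^2}\right). \tag{20}
$$

Nucleation is negligible until $S$ falls to $S_c\simeq4\ln(m_Q/H)$. This is below 100 for all the parameters used here. The amplitude at the exit therefore satisfies

$$
|\Phi_c|^2\le m_Q^2\left(\frac1{g^2}+\frac{3S_c}{32\pi^2}\right)<4m_Q^2. \tag{21}
$$

Since $m_Q\gg H$, the fields then reach the vacuum in a small fraction of a Hubble time. The slow roll off the saddle that troubles locked inflation [8] does not occur.

We use the conservative value $|\Phi_c|=2m_Q$. Equations (16) and (17) give

$$
\rho_e=8\,r\,m_\Phi^2m_Q^2. \tag{22}
$$

For $m_\phi=1$ GeV this is 8 GeV$^4$. Equation (7) gives about $10^{10}$ GeV$^4$ even for $T_c=m_\phi$.

## IV. Moduli Problem with the Charge-Locked Model

A late inflation can also last too long. Density perturbations are unaffected only at wavenumbers below the comoving Hubble rate $k_b$ at its onset [16]. At that time $\rho_\phi\le V_0$. Conservation of the primordial modulus number then gives

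$$
k_b^3\ \ge\ \frac{s_0\,T_R\,\rho_e}{4\sqrt3\,M_G^3\,V_0^{1/2}}, \tag{23}
$$

where $s_0$ is the present entropy density. We demand $k_b\gtrsim10^2\,{\rm Mpc}^{-1}$, safely beyond the scales probed by the CMB and the Lyman-$\alpha$ forest. This divides the analysis according to the modulus mass.

### A. Moduli heavier than 20 MeV

Inserting Eq. (22) into Eqs. (3) and (4), we obtain

$$
\frac{\rho_\phi}{s}=3\sqrt r\;T_R\,\frac{m_\Phi m_Q}{m_\phi M_G}
\qquad{\rm at}\qquad V_0=4\sqrt r\,m_\Phi m_Qm_\phi M_G. \tag{24}
$$

For $r=1$ and $g=0.6$ this is three times the lower bound (6). Setting $m_\Phi=m_Q=m_\phi$ gives Eq. (1). Thermal production of moduli has the same scaling, with a coefficient of order $10^{-3}$ or less [11], and is negligible.

We take $T_R=10$ MeV. Equation (23) becomes $k_b\ge2.8\times10^3\,(m_\phi/{\rm GeV})^{5/6}\,{\rm Mpc}^{-1}$, which is large enough for $m_\phi\gtrsim20$ MeV.

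The required flaton parameters exist. For $m_\phi\le10$ GeV we take $\xi$ to be colorless, so that $C=2\times10^{-8}$, and solve Eq. (14) for $m_0$. For heavier moduli gravity mediation itself supplies $m_0\simeq3m_\phi$. We then omit $\xi$ and let the flaton decay through a weak coupling to the Higgs fields, with $C=2\times10^{-8}(10\,{\rm GeV}/m_\phi)^2$. This freedom is available because the coupling to the visible sector no longer has to trap the flaton. In both cases Eq. (15) holds by many orders of magnitude.

**Table I.** The abundance $\Omega_\phi h^2$ for $T_R=10$ MeV. The first two rows are derived in Sec. IV B. The last two columns give the minima of Ref. [3] as published. Those would double in the convention of Eq. (3), which adds the two contributions, and the last column omits the correction of Appendix A.

| $m_\phi$ | $V_0$ (GeV$^4$) | $m_0$ (GeV) | This work | Ref. [3], case I | Ref. [3], case III |
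|---|---|---|---|---|---|
| 1 MeV | $3\times10^{13}$ | 0.6 | $5.5\times10^{-12}$ | $4\times10^{-5}$ | $7\times10^{-11}$ |
| 10 MeV | $3\times10^{13}$ | 0.6 | $1.2\times10^{-13}$ | $3\times10^{-5}$ | $3\times10^{-11}$ |
| 100 MeV | $10^{16}$ | 1.9 | $3.5\times10^{-13}$ | $2\times10^{-5}$ | $2\times10^{-11}$ |
| 1 GeV | $10^{19}$ | 7 | $3.5\times10^{-12}$ | $1\times10^{-5}$ | $7\times10^{-12}$ |
| 10 GeV | $10^{22}$ | 30 | $3.5\times10^{-11}$ | $5\times10^{-6}$ | $4\times10^{-10}$ |
| 1 TeV | $10^{28}$ | $3\times10^3$ | $3.5\times10^{-9}$ | $8\times10^{-4}$ | $4\times10^{-6}$ |
| 10 TeV | $10^{31}$ | $3\times10^4$ | $3.5\times10^{-8}$ | $6\times10^{-2}$ | $4\times10^{-4}$ |

These values satisfy the limits of Sec. II. The line limit is closest near $m_\phi=130$ MeV, where the lifetime divided by the surviving fraction of dark matter is $3\times10^{29}$ s. Nucleosynthesis is safe because $\rho_\phi/s\le1.3\times10^{-16}$ GeV.

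The CMB limit is closest at $m_\phi=1$–3 GeV, where $f_\phi=(3\text{–}9)\times10^{-11}$. This is below $10^{-10}$, but above the strongest channel-dependent limit. That limit is also met if $m_\Phi=m_Q=m_\phi/3$.

### B. Moduli lighter than 20 MeV

Here Eq. (22) would make the inflation too long, and we shorten it. There are two ways to raise $\rho_e$.

The first is to reduce $|\Phi_0|$, which increases $r$. The second is to leave $\Phi$ at the origin. Decays of $X$ and $Z$, at a rate of order $h^2\mu/8\pi$, then bring $Q$, $\Phi$ and $P$ into equilibrium at $T\sim\mu$. This bath gives the trigger a thermal mass squared $g^2T^2/4$ and holds it until $T_c\simeq4m_Q$. The density $\rho_e$ is then at most that of Eq. (7), with this very low $T_c$. It can be raised by increasing $h$, which increases $m_Q$.

For any primordial history, one of the two methods gives any chosen $\rho_e\ge8m_\phi^4$ in the range needed below. If the bath alone gives too small a value we increase $h$, and otherwise we use the condensate.

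We take $V_0=3\times10^{13}\,{\rm GeV}^4$, $\rho_e=10^{-6}\,{\rm GeV}^4$ and $T_R=10$ MeV. Then $m_0=0.6$ GeV, $M=10^7$ GeV, $m_0^2/M=30$ eV and $k_b\gtrsim10^2\,{\rm Mpc}^{-1}$. Equation (3) gives

$$
\Omega_\phi h^2=5.4\times10^{-12}\left(\frac{1\,{\rm MeV}}{m_\phi}\right)^2+7\times10^{-14}. \tag{25}
$$

This is allowed down to $m_\phi=10$ eV. Together with Sec. IV A, one stage therefore covers the whole range from 10 eV to 10 TeV, with no condition on the inflaton decay rate.

Between about 1 keV and 90 MeV, our single stage lies below the bound (8) for two weak-scale stages, by up to a factor of about 70. For heavier moduli, two ideally arranged stages can give less than Eq. (1).

Well below 1 MeV, Ref. [3] quotes smaller values than Eq. (25), using lighter flatons than we have allowed. Our gain for those masses is in the reheating temperature, to which we now turn.

### C. Reheating above the sphaleron temperature

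Keep $V_0=3\times10^{13}\,{\rm GeV}^4$, and let $\xi$ be colored, so that $C=10^{-5}$. For $T_R=150$ GeV, Eq. (14) gives

$$
m_0=10\,{\rm GeV},\qquad M=6\times10^5\,{\rm GeV},\qquad m_0^2/M=0.16\,{\rm MeV}.
$$

This value of $m_0$ is what $\xi$ loops generate for $g_\xi\simeq3\times10^{-3}$ and squark masses of several TeV. The $\xi$ fermions then weigh about 2 TeV. In the false vacuum they are massless and form a QCD condensate, but this shifts $m_Q^2$ by only about $(0.02\,{\rm MeV})^2$.

Equation (3) now reads

$$
\Omega_\phi h^2=8.1\times10^{-8}\left(\frac{1\,{\rm MeV}}{m_\phi}\right)^2+1.0\times10^{-3}\left(\frac{\rho_e}{1\,{\rm GeV}^4}\right). \tag{26}
$$

For $m_\phi\ge0.16$ MeV we take $\rho_e=\max(8m_\phi^4,\,10^{-10}\,{\rm GeV}^4)$, which keeps $k_b$ above $10^2\,{\rm Mpc}^{-1}$. The first term of Eq. (26) then dominates, and $\tau_\phi/f_\phi\simeq10^{30}\,{\rm s}\,({\rm MeV}/m_\phi)$.

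For lighter moduli we hold the trigger with the bath and take $m_Q=0.16$ MeV. Equation (7) gives $\rho_e\lesssim0.03\,{\rm GeV}^4$, and $\tau_\phi/f_\phi>5\times10^{29}$ s. At $m_\phi=1$ keV the abundance reaches $\Omega_\phi h^2=0.08$.

All the limits of Sec. II are thus met for

$$
1\,{\rm keV}\lesssim m_\phi\lesssim10\,{\rm MeV},\qquad T_R=150\,{\rm GeV}. \tag{27}
$$

Ordinary thermal inflation with $T_c\ge100$ GeV cannot do this. For a single stage, Eqs. (3)–(5) give $\Omega_\phi h^2\ge0.4\,({\rm MeV}/m_\phi)$, which is excluded throughout the range (27). For two stages, Eq. (8) violates the adopted line limit above about 0.4 MeV.

## V. Discussion

The efficiency of a late inflation is set by the energy density needed to hold the flaton. A light trigger held by a condensate reduces this density to order $m_{3/2}^4$. A conserved charge also keeps pace with the moduli automatically, which a heat bath can do only with a specially timed inflaton decay. Together these bring a single stage within a factor of three of the bound (6).

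The window (27) bears on baryogenesis in gauge mediation. Sphalerons remain in equilibrium down to about 130 GeV [17], so low-scale leptogenesis [18] can operate after the dilution. The obstruction of Ref. [6], which concerns an asymmetry made before the dilution, then does not apply. We have shown only that the moduli allow this temperature. Thermal production of gravitinos and of the flaton's fermionic partner depends on the superpartner spectrum, and it will require superpartners well above $T_R$. At the lower end of the window, the modulus itself can be the dark matter.

The condensate leaves an imprint on small scales, which we can estimate only roughly. Before the late inflation, its pressure limits its density contrast to $\delta n_\Phi/n_\Phi\sim2\Psi/c_s^2\sim6\times10^{-3}$, where $\Psi\sim3\times10^{-5}$ is the primordial potential. The inflation ends at fixed $n_\Phi$, so this becomes a curvature perturbation of about $2\times10^{-3}$ near $k\sim k_b/c_s$. The power, a few times $10^{-6}$, is below the present limit from CMB spectral distortions [19], but it may be observable.

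Two assumptions should be kept in view. The first is that the orbit of $\Phi$ is nearly circular. This is the state of lowest energy at fixed charge, but we have not followed the relaxation of a strongly eccentric orbit. If radial excitations survive, the inflation ends earlier, and Eq. (24) grows in proportion to $|\Phi_c|$.

The second is Eq. (3), which we share with Refs. [2–5] and on which our lower bounds also rest. It treats the exit as sudden and the flaton as nonrelativistic afterwards. Bubble collisions can leave energy in relativistic quanta [20], which would reduce the dilution in all of these analyses. In the extreme case $T_R$ in Eq. (3) is replaced by $(30V_0/\pi^2g_*)^{1/4}$. This raises Eq. (26) by a factor of about six, and it would affect the results for $T_R=10$ MeV much more.

## Appendix A: Thermal inflation with a late inflaton decay

Let $\gamma=\Gamma_I/H\le1$, where $\Gamma_I$ is the inflaton decay rate, and let $N$ count the e-folds of thermal inflation. For constant $H$, the inflaton and radiation densities obey

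$$
\frac{d\rho_I}{dN}=-(3+\gamma)\rho_I,\qquad \frac{d\rho_R}{dN}=-4\rho_R+\gamma\rho_I. \tag{A1}
$$

We use the initial conditions of Ref. [3], $\rho_I=6\rho_\phi$ and $\rho_R=\frac25\gamma\rho_I$. Since $\rho_\phi\propto e^{-3N}$, the solution is

$$
\frac{\rho_R}{\rho_\phi}=6\gamma\left[\frac{e^{-\gamma N}-e^{-N}}{1-\gamma}+\frac25e^{-N}\right]. \tag{A2}
$$

Ref. [3] uses the late-time value $6\gamma$, which is valid for $\gamma N\ll1$, and evaluates it at $\gamma=1$. At that point Eq. (A2) instead gives $6(N+\frac25)e^{-N}$.

For large $N$ the true maximum is near $\gamma=1/N$, where the ratio is about $6/(eN)$. The smallest $\rho_e$ is therefore larger than in Ref. [3] by a factor $eN$, which is about 30 for $N\simeq11$. At fixed $T_c$ and $T_R$, the minimum abundance is larger by a factor of about 5.

## Appendix B: Lower bound on the tunneling action

We neglect gravity, the slow running of the masses, and the quartic term of Eq. (12), whose coefficient is $h^2/3\ll g^2$. It is consistent to set $P=0$.

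Write $v=|\Phi|$, with background value $v_0$ and charge density $n=2m_\Phi v_0^2$. For tunneling at fixed charge, the phase of $\Phi$ is replaced by a conserved Euclidean current $j_\mu$ [21]. The action relative to the background is

$$
S=\int d^4x\left[(\partial v)^2+\frac{j_\mu j_\mu}{4v^2}+m_\Phi^2v^2-m_\Phi n\right]+S_Q,
\qquad
S_Q=\int d^4x\Big[|\partial Q|^2+(g^2v^2-m_Q^2)|Q|^2\Big]. \tag{B1}
$$

At every point,

$$
\frac{j_\mu j_\mu}{4v^2}+m_\Phi^2v^2\ge m_\Phi|j|\ge m_\Phi j_4 .
$$

Charge conservation gives $\int d^3x\,(j_4-n)=0$. The last three terms in the first integral therefore contribute a nonnegative amount.

Since $S_Q$ is quadratic in $Q$, it vanishes on a solution of the $Q$ equation. With $u=v_0-v$, any bounce thus has

$$
S\ge\int d^4x\,(\partial u)^2. \tag{B2}
$$

Define $\delta=g^2v_0^2/m_Q^2-1>0$. The minimum over $u$ of $g^2u^2/\delta+g^2(v_0-u)^2$ is $g^2v_0^2/(1+\delta)=m_Q^2$. Hence

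$$
g^2v^2-m_Q^2\ge-\frac{g^2}{\delta}u^2. \tag{B3}
$$

We now use the sharp Sobolev inequality in four dimensions [22]. For a function $f$ that vanishes at infinity,

$$
\int d^4x\,|\partial f|^2\ge\sigma\|f\|_4^2,\qquad
\|f\|_4^4=\int d^4x\,|f|^4,\qquad \sigma=\frac{8\pi}{\sqrt6}. \tag{B4}
$$

Applying Eq. (B3), the Cauchy–Schwarz inequality and Eq. (B4) to $S_Q$ gives

$$
0=S_Q\ge\left(\sigma-\frac{g^2}{\delta}\|u\|_4^2\right)\|Q\|_4^2. \tag{B5}
$$

A bounce has $Q\ne0$, so $\|u\|_4^2\ge\sigma\delta/g^2$. Applying Eq. (B4) once more, to Eq. (B2), we obtain

$$
S\ge\sigma\|u\|_4^2\ge\frac{\sigma^2\delta}{g^2}=\frac{32\pi^2}{3}\left(\frac{v_0^2}{m_Q^2}-\frac1{g^2}\right),
$$

which is Eq. (20). No symmetry of the bounce has been assumed.
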